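\documentclass[prd,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Detecting compact binary coalescences with seedless clustering in chirp mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A small error in the waveform model can hide a long inspiral from matched filtering.
Seedless clustering tolerates such errors, but its reported range for binary neutron stars in Advanced LIGO is only 190 Mpc.
We describe a search that sums the power of Newtonian filters over neighboring chirp masses with parabolic weights.
An exact sum rule bounds its response in terms of the root-mean-square error of the time-frequency track, whatever the shape of that error.
In Gaussian noise, at the same false alarm probability, we prove an all-sky range of at least 365 Mpc for binary neutron stars, a sevenfold gain in volume.
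The range is still 215 Mpc if the time to merger is wrong by $15\%$ in an arbitrary way.
For stationary-phase models of all 17 published benchmark systems, the gain in distance is a factor of $1.2$--$2.3$.
We also find, with its exact constant, the best worst-case range that any search can have when the track error is large.
A reweighted form of our statistic attains it.
\end{abstract}

\maketitle

\section{Introduction}

Compact binary coalescences (CBCs) of neutron stars and light black holes spend hundreds to thousands of gravitational-wave cycles in the band of ground-based detectors.
This makes matched filtering very sensitive to them, and also makes it dependent on an accurate phase.
We consider binaries with $M_\text{total}\leq10M_\odot$ and ask how far away they can be detected when the phase is uncertain.
Three lines of earlier work bear on this question.

{\em Larger template banks.}
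Effects that can be modeled can be added to the bank.
A recent search for eccentric neutron star--black hole binaries uses 88.6 million templates to reach eccentricity $e_{20}=0.28$ at 20 Hz~\cite{akyuz}.
At $e_{20}=0.35$ it keeps about $7\%$ of its sensitive volume.
A bank offers no guarantee for signals that it omits.

{\em Tracks in spectrograms.}
Seedless clustering adds the cross-power of two detectors along parametrized time-frequency tracks.
Coughlin, Thrane and Christensen~\cite{ctc} applied it to CBCs and found a range of 190 Mpc for binary neutron stars (BNSs).
Eccentric tracks were added in~\cite{ecc}.
These are the best ranges we know of for phase-insensitive searches on these systems, and they are our benchmark.
Chirplet chains~\cite{bcc,cch} and semicoherent resampling~\cite{lu} are related approaches, which need the track to be smooth.

{\em Sums of filter outputs.}
Summing squared filter outputs goes back to the excess power statistic~\cite{abcf}.
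Cannon {\em et al.}~\cite{cannon} summed over a CBC bank to save computing time.
Dergachev~\cite{loose} introduced ``loosely coherent'' kernels that admit a slowly drifting phase.
A recent statistic for extreme-mass-ratio inspirals sums matched-filter power over neighboring time delays~\cite{emri}.
Parabolic weights are familiar from Ermakov's minimax tests for Sobolev ellipsoids~\cite{ermakov}.
Our statistic belongs to this family.

We add two results.
The first is a finite-sample guarantee for a complete search over arrival time, chirp mass and sky position.
It covers every signal whose track has a bounded mean-square error, and it exceeds the ranges in~\cite{ctc,ecc} for each benchmark system of~\cite{ctc}.
The second is a sharp asymptotic limit on all searches for such signals.
Unlike the ellipsoid bounds of~\cite{ermakov}, this limit holds when the amplitude is known and only the phase is free.

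In section~\ref{sec:method} we define the statistic and derive the sum rule.
In section~\ref{sec:study} we prove the guarantee.
Section~\ref{sec:results} gives the distances and the optimality theorem, and section~\ref{sec:conc} discusses limitations.
All of our numbers are evaluated from formulas given here; no simulations were performed.

\section{Seedless clustering in chirp mass}\label{sec:method}

We set $G=c=1$ and use the band 35--300 Hz.
The two detectors have independent, stationary Gaussian noise with one-sided spectrum
\begin{equation}\label{eq:psd}
S(f)=S_0\left[1+(f_0/f)^4\right],
\end{equation}
where $S_0=1.66\times10^{-47}\,\text{Hz}^{-1}$ and $f_0=43$ Hz.
In this band, Eq.~\ref{eq:psd} lies above the standard fit to the Advanced LIGO design curve~\cite{ajith},
\begin{multline*}
10^{48}S=0.0152\nu^{-4}+0.2935\nu^{9/4}+2.7951\nu^{3/2}\\
-6.5080\nu^{3/4}+17.7622,
\end{multline*}
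with $\nu=f/245.4$ Hz.
Quieter data can be raised to Eq.~\ref{eq:psd} by adding noise, so our guarantees apply to the design curve.

Define
\begin{equation}
y=(f_0/f)^{5/3},\qquad x=y^{-1/5}=(f/f_0)^{1/3}.
\end{equation}
The band is $y_2\leq y\leq y_1$, with $y_2=0.03926$, $y_1=1.4093$ and length $Y=1.3700$.
Primes denote $d/dy$.
The whitened strain of detector $I$ is
\begin{equation}
z_I(y)=\tilde s_I(f)\sqrt{2|f'|/S(f)} ,
\end{equation}
whose noise part is complex white noise of unit density in $y$.
We take the two antenna responses to have equal modulus.
When the relative delay and phase are known, we align the streams and form $z=(z_1+z_2)/\sqrt2$.

We write the signal in $z$ as
\begin{equation}\label{eq:signal}
h=\frac{\rho}{\sqrt2}\,r\sqrt{p}\;e^{-i\Psi},\qquad
p(y)=\frac{y^{-1/5}}{Z\,(1+y^{12/5})}.
\end{equation}
The constant $Z=1.1069$ makes $\int p\,dy=1$, and $\av{\cdot}$ denotes the average with weight $p$.
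The choice $r=1$ gives the usual $f^{-7/6}$ amplitude, and $\rho$ is then the network signal-to-noise ratio (SNR) in the band.
We allow any absolutely continuous $r$ with $0\leq r\leq1$ and $\av{r'^2}\leq1$, and put $R=\av{r^2}$.
The phase $\Psi$ is any absolutely continuous function.

A Newtonian chirp that coalesces at time $t$ has phase $2\pi ft+\kappa y$, up to a constant.
For chirp mass ${\cal M}$, the coefficient $\kappa$ equals $\kappa_N=(3/128)(\pi{\cal M}f_0)^{-5/3}$.
Since $2\pi f'=-\gamma x^8$ with $\gamma=6\pi f_0/5=162.1\,\text{s}^{-1}$, we define the {\em track error} of a signal by
\begin{equation}\label{eq:Omega}
\Omega^2=\min_{t,\kappa}\av{(\Psi'+\gamma t x^8-\kappa)^2}.
\end{equation}
If frequency $f$ arrives a time $\tau(f)$ before $t_c$, then
\begin{equation}\label{eq:delay}
\Psi'=-\gamma t_cx^8+\kappa_N\,\tau/\tau_N ,
\end{equation}
where $\tau_N$ is the Newtonian time to merger.
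Thus $\Omega/\kappa_N$ is the SNR-weighted root-mean-square (rms) fractional error in the time to merger, after fitting the arrival time and chirp mass.
For $1.4+1.4M_\odot$, $\kappa_N=3324$.
The track need not be smooth, monotonic or even continuous.

Let $e_0=Y^{-1/2}$ and $e_k=(2/Y)^{1/2}\cos[\pi k(y-y_2)/Y]$ for $k\geq1$.
Our statistic is
\begin{gather}
{\cal S}_K(t,\kappa)=\sum_{k=0}^{K-1}w_k\left(|c_k|^2-1\right),\quad w_k=1-\frac{k^2}{K^2},\label{eq:stat}\\
c_k=\int z(y)\,e^{i(2\pi ft+\kappa y)}\,e_k(y)\,dy .
\end{gather}
Each $c_k$ combines the outputs of the phase-only Newtonian filters at $\kappa\pm\pi k/Y$.
The statistic therefore gathers power from chirp masses within
\begin{equation}
\Lambda=\pi K/Y=2.293K
\end{equation}
of $\kappa$.

A phase error moves power between these filters without destroying it.
Let $g=he^{i(2\pi ft+\kappa y)}$ have cosine coefficients $g_k$.
The sine coefficients of $g'$ are $-(\pi k/Y)g_k$, with no boundary term because the sines vanish at both ends.
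Parseval's identity gives the sum rule
\begin{equation}\label{eq:sumrule}
\sum_{k\geq0}|g_k|^2=\int|g|^2,\quad
\sum_{k\geq0}\Big(\frac{\pi k}{Y}\Big)^2|g_k|^2=\int|g'|^2 .
\end{equation}
The terms with $k\geq K$ have $1-k^2/K^2\leq0$.
Hence the mean of ${\cal S}_K$ obeys
\begin{equation}\label{eq:response}
\mu\equiv\sum_{k<K}w_k|g_k|^2\;\geq\;\int|g|^2dy-\frac1{\Lambda^2}\int|g'|^2dy .
\end{equation}
No expansion in the size of the dephasing has been made.

\section{Sensitivity study}\label{sec:study}

We use the criteria of~\cite{ctc}: a 660 s window, a false alarm probability (FAP) $\alpha=0.1\%$, and a detection probability of $50\%$ for an optimally located and oriented source.

The search uses the six widths $K=16,32,\dots,512$.
At each width, $t$ is spaced by $K/8000$ s, and $\kappa$ covers $[-100,4100]$ with spacing $\Lambda/4$.
This gives at most $n_K=4.5\times10^{10}/K^2$ grid points.
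The filters needed at all widths lie on one lattice of spacing $\pi/Y$, and there are about 3000 of them.
For an unknown sky location we also try 17 relative delays, 1.25 ms apart, and 16 equally spaced relative phases.
We set
\begin{align*}
(n_\text{sky},\Delta)&=(1,0) &&\text{for a known location},\\
(n_\text{sky},\Delta)&=(272,0.024) &&\text{for an unknown location}.
\end{align*}

A detection is declared if some ${\cal S}_K$ exceeds
\begin{equation}\label{eq:thr}
b_K=\frac{\ln(6n_Kn_\text{sky}/\alpha)+F(s)+K\,I(s)}{s}.
\end{equation}
Here $s\in(0,1)$ is fixed in advance for each $K$, $F(a)=-\ln(1-a)-a$, and
\begin{equation}
I(s)=\int_0^1\!F\big(s(1-v^2)\big)dv=2-2\zeta\arctan\frac1\zeta-\frac{2s}3
\end{equation}
with $\zeta^2=(1-s)/s$.

\begin{theorem}\label{thm:range}
The search has $\mathrm{FAP}\leq\alpha$.
Consider a signal of the form of Eq.~\ref{eq:signal} whose best-fitting $t$ lies in the window and whose best-fitting $\kappa$ lies in $[0,4000]$.
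It is detected with probability at least $1/2$ if, for one of the six widths,
\begin{equation}\label{eq:main}
\frac{\rho^2}{2}\left[R-\frac1{32}-\Delta-\frac{\Omega^2+16}{\Lambda^2}\right]\geq b_K+2.7 .
\end{equation}
\end{theorem}

The proof needs four moments.
Because $p\leq y^{-1/5}/Z$, every real function $\phi$ satisfies
\begin{equation}\label{eq:norm}
\av{\phi^2}\leq\|\phi\|^2\equiv\frac5Z\int_{0.93368}^{1.91081}\phi^2x^{-5}\,dx .
\end{equation}
Integrating powers of $x$ shows that $x^8$ has mean at most 14.2, standard deviation at most 27.4 and rms at most 29.9.
It also shows that $f$ has standard deviation at most 59.5 Hz.
In addition,
\begin{equation}\label{eq:ampl}
\int\big[(\sqrt p)'\big]^2dy\leq\int\frac{(0.1+1.2y^{12/5})^2}{Z\,y^{11/5}}\,dy<1.37^2 .
\end{equation}

{\em Background.}
In noise, the $|c_k|^2$ at one grid point are independent unit exponential variables.
Since $F(sw_k)$ decreases with $k$,
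\begin{equation}
\ln E\,e^{s{\cal S}_K}=\sum_kF(sw_k)\leq F(s)+K\,I(s).
\end{equation}
Markov's inequality gives $P({\cal S}_K>b_K)\leq\alpha/(6n_Kn_\text{sky})$.
Summing over all trials proves the first claim.

{\em Sky location.}
Choose the nearest trial delay, whose error is $|\delta|\leq0.625$ ms.
Then choose the trial phase that is best at $f=\av f$.
The remaining phase between the detectors is $\psi=2\pi\delta\,(f-\av f)+\psi_0$, with $|\psi_0|\leq\pi/16$.
The signal in $z$ is multiplied by $e^{i\psi/2}\cos(\psi/2)$.

The first factor shifts the arrival time and leaves $\Omega$ unchanged.
The second lowers $R$ by at most
\begin{equation}
\tfrac14\av{\psi^2}\leq\tfrac14\left[(2\pi\delta\times59.5\,\text{Hz})^2+(\pi/16)^2\right]<0.024 .
\end{equation}
Its derivative has rms at most $\gamma|\delta|\times29.9/2<1.52$.
By Eq.~\ref{eq:ampl} and the triangle inequality, the derivative of the full amplitude $r\sqrt p\cos(\psi/2)$ has $L^2$ norm at most $1.37+1+1.52<4$.

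{\em Grid.}
Round the best-fitting $t$ to the grid, an error of at most $K/16000$ s.
Refit $\kappa$, which moves it by at most $162.1\times14.2\times512/16000<100$, and round $\kappa$ to the grid.
The derivative of the phase of $g$ is now the sum of three terms: the residual in Eq.~\ref{eq:Omega}, a multiple of $x^8-\av{x^8}$, and a constant.
They are mutually orthogonal with weight $p$.
The second has rms at most $162.1\times27.4\times K/16000<\Lambda/8$, and the third is at most $\Lambda/8$.
The total mean square is therefore at most $\Omega^2+\Lambda^2/32$.

Now $|g'|^2$ is the sum of an amplitude part and a phase part, and $r\leq1$.
Equation~\ref{eq:response} shows that $\mu$ is at least the left-hand side of Eq.~\ref{eq:main}.

{\em Detection probability.}
It remains to show that $P({\cal S}_K>\mu-2.7)\geq1/2$.
Each $|c_k|^2$ is infinitely divisible, with L\'evy density $(1/v+|g_k|^2)e^{-v}$ on $v>0$.
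The variance and third cumulant of ${\cal S}_K$ are
\begin{align*}
\sigma^2&=\sum_k w_k^2(1+2|g_k|^2),\\
k_3&=\sum_k w_k^3(2+6|g_k|^2)\leq3\sigma^2 .
\end{align*}
If $\sigma<2.7$, the claim follows from Cantelli's inequality.

Otherwise we use the Berry--Esseen inequality for Poisson sums~\cite{ks}.
It states that a standardized compound Poisson distribution function differs from the normal one, $\Phi$, by at most $0.3051\,k_3/\sigma^3$, where $k_3$ is the third absolute moment of the L\'evy measure.
Truncating small jumps and passing to the limit extends it to ${\cal S}_K$.
Since $\Phi(a)\geq1/2+0.3413a$ for $0\leq a\leq1$,
\begin{equation*}
P({\cal S}_K>\mu-2.7)\geq\Phi\Big(\frac{2.7}{\sigma}\Big)-\frac{0.9153}{\sigma}\geq\frac12 .
\end{equation*}
This completes the proof. \hfill$\square$

To convert SNR to distance we use the face-on amplitude
$|\tilde h|={\cal F}\,(5/24)^{1/2}\pi^{-2/3}{\cal M}^{5/6}f^{-7/6}/D$.
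The Hanford and Livingston zeniths are $27^\circ$ apart, so midway between them both responses have ${\cal F}\geq0.97$.
Then $\rho^2=8\int|\tilde h|^2S^{-1}df$ gives
\begin{equation}\label{eq:dist}
\rho\geq\frac{4110\ \text{Mpc}}{D}\left(\frac{\cal M}{1.219M_\odot}\right)^{5/6}.
\end{equation}
Masses are detector-frame masses.

\section{Results}\label{sec:results}

Table~\ref{tab:levels} evaluates Theorem~\ref{thm:range}.
A circular BNS has $\Omega\leq12$ and is detected to at least 365 Mpc with unknown sky location.
This is $1.9$ times the distance in~\cite{ctc} and seven times the volume.
The loss with increasing track error is slow.
The last row corresponds to a $15\%$ rms error in the time to merger.
Every signal with the standard amplitude and at most this error is detected to 215 Mpc, which is farther than~\cite{ctc} reaches for a signal with no modeling error.

\begin{table*}[t]
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|}
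\hline
$K$ & $\Lambda$ & $s$ & $\Omega\leq$ & $b_K$ (known) & $b_K$ (unknown) & $\rho$ (known) & $\rho$ (unknown) & $D$ (known) & $D$ (unknown)\\
\hline\hline
16 & 36.7 & 0.85 & 12 & 42.3 & 48.9 & 10.3 & 11.2 & 395 & 365\\\hline
32 & 73.4 & 0.80 & 25 & 48.3 & 55.3 & 11.0 & 11.9 & 370 & 345\\\hline
64 & 146.8 & 0.70 & 55 & 57.9 & 65.9 & 12.2 & 13.1 & 335 & 310\\\hline
128 & 293.5 & 0.55 & 120 & 71.6 & 81.8 & 13.7 & 14.8 & 300 & 275\\\hline
256 & 587.0 & 0.45 & 250 & 91.8 & 104.2 & 15.5 & 16.8 & 265 & 240\\\hline
512 & 1174 & 0.35 & 500 & 119.9 & 136.0 & 17.7 & 19.1 & 230 & 215\\\hline
\end{tabular}
\caption{
Thresholds, sufficient SNRs and guaranteed distances (in Mpc, for $1.4+1.4M_\odot$ and $R=1$), with known and unknown sky location.
Each row holds for every phase with the stated track error.
All six widths are searched together, with total $\text{FAP}\leq0.1\%$.
}
\label{tab:levels}
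\end{table*}

\begin{table*}[t]
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|c|c|c|}
\hline
Waveform & $m_1,m_2$ & $\chi_1,\chi_2$ & $e$ & $\Omega\leq$ & $R\geq$ & $K$ & $D$ (known) & $D$ (unknown) & Ref.~\cite{ctc} & Ref.~\cite{ecc} & Gain\\
\hline\hline
BNS 1 & 1.4, 1.4 & 0, 0 & 0 & 12 & 1 & 16 & 395 & 365 & 190 & & 1.9\\\hline
NSBH 1 & 3.0, 1.4 & 0, 0 & 0 & 20 & 1 & 32 & 505 & 465 & 290 & & 1.6\\\hline
NSBH 2 & 3.0, 1.4 & 0.95, 0 & 0 & 21 & 1 & 32 & 505 & 465 & 320 & & 1.5\\\hline
BBH 1 & 3.0, 3.0 & 0, 0 & 0 & 17 & 1 & 32 & 705 & 650 & 470 & & 1.4\\\hline
BBH 2 & 3.0, 3.0 & 0.95, 0 & 0 & 8 & 1 & 32 & 705 & 650 & 470 & & 1.4\\\hline
BBH 3 & 3.0, 3.0 & 0.95, 0.95 & 0 & 23 & 1 & 32 & 705 & 650 & 470 & & 1.4\\\hline
BBH 4 & 5.0, 5.0 & 0, 0 & 0 & 17 & 1 & 32 & 1075 & 995 & 750 & & 1.3\\\hline
BBH 5 & 5.0, 5.0 & 0.95, 0 & 0 & 5 & 1 & 32 & 1075 & 995 & 750 & & 1.3\\\hline
BBH 6 & 5.0, 5.0 & 0.95, 0.95 & 0 & 16 & 1 & 32 & 1075 & 995 & 830 & & 1.2\\\hline
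EBNS 1 & 1.4, 1.4 & 0, 0 & 0.2 & 70 & 0.927 & 128 & 305 & 285 & 180 & 160 & 1.6\\\hline
EBNS 2 & 1.4, 1.4 & 0, 0 & 0.4 & 165 & 0.826 & 256 & 250 & 230 & 160 & 160 & 1.4\\\hline
ENSBH 1 & 3.0, 1.4 & 0, 0 & 0.2 & 32 & 0.927 & 64 & 465 & 430 & 290 & 240 & 1.5\\\hline
ENSBH 2 & 3.0, 1.4 & 0, 0 & 0.4 & 82 & 0.826 & 128 & 385 & 355 & 240 & 240 & 1.5\\\hline
ENSBH 3 & 3.0, 1.4 & 0, 0 & 0.6 & 142 & 0.709 & 256 & 315 & 290 & 240 & 240 & 1.2\\\hline
EBBH 1 & 3.0, 3.0 & 0, 0 & 0.2 & 17 & 0.927 & 32 & 700 & 645 & 320 & 360 & 2.0\\\hline
EBBH 2 & 3.0, 3.0 & 0, 0 & 0.4 & 40 & 0.826 & 64 & 595 & 550 & 240 & 290 & 2.3\\\hline
EBBH 3 & 3.0, 3.0 & 0, 0 & 0.6 & 71 & 0.709 & 128 & 495 & 455 & 220 & 350 & 2.1\\\hline
\end{tabular}
\caption{
Lower bounds on the sensitive distance (Mpc) for the systems of~\cite{ctc}, using the waveform models of Appendix~\ref{app:pn}.
Masses are in $M_\odot$, $\chi_i$ are aligned spins, and $e$ is the initial eccentricity quoted in~\cite{ctc}.
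The column for~\cite{ctc} gives its best distance, which is the same for known and unknown location.
The column for~\cite{ecc} gives its eccentric-track distance, at $\text{FAP}=1\%$ per week.
The gain is our unknown-location distance divided by that of~\cite{ctc}.
}
\label{tab:systems}
\end{table*}

Table~\ref{tab:systems} treats the 17 systems of~\cite{ctc}.
Their track errors are bounded in Appendix~\ref{app:pn}.
The gain is $1.2$--$2.3$ in distance, although the search contains no post-Newtonian (PN), spin or eccentricity information.
The most eccentric rows correspond to $e_{20}\approx0.37$.
The stricter FAP of~\cite{ecc} adds $4.52/s$ to each threshold and lowers our all-sky distances by less than $5\%$, so they also exceed those of~\cite{ecc}.

The gain does not depend on using single-detector power, which~\cite{ctc} discards.
Let $c_k^\pm$ be the coefficients of $(z_1\pm z_2)/\sqrt2$.
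Then $\sum_kw_k(|c_k^+|^2-|c_k^-|^2)$ contains only cross-power.
Its background exponent is larger by $\sum_kF(-sw_k)\leq(s^2/2)(8K/15+1)$.
Its mean is smaller by at most $\Delta\rho^2/2$, and the last step of the proof holds with signed jumps.
For the BNS with unknown location this gives $b_{16}=52.9$, $\rho=11.8$ and $D\geq345$ Mpc.

We next ask whether some other method could be much more tolerant of track errors.
Fix a reference $(t,\kappa)$ and a sky location, and reveal them to the analyst.
Let ${\cal C}(\Omega)$ be the set of signals with $r=1$, SNR $\rho$, and $\av{(\Psi'+\gamma tx^8-\kappa)^2}\leq\Omega^2$.
Large $\Omega$ corresponds to light binaries at a fixed fractional error.
Let $z_\alpha=\Phi^{-1}(1-\alpha)$.

\begin{theorem}\label{thm:opt}
Let $p$ be any smooth, positive probability density on the band, and define
\begin{equation}\label{eq:N}
N=\frac{5\sqrt5}{6\pi}\,\frac{\Omega}{J^{3/2}},\qquad J=\int p^{5/3}dy .
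\end{equation}
Fix $\alpha\in(0,1)$ and $d>0$, and let $\Omega\to\infty$ with $\rho^2=2d\sqrt N$.

(a) Among all tests with $\mathrm{FAP}\leq\alpha$, the best worst-case detection probability over ${\cal C}(\Omega)$ tends to $\Phi(d-z_\alpha)$.
It is attained by a reweighted form of Eq.~\ref{eq:stat}.

(b) For any bank of $n\geq2$ templates, counting time shifts, some signal in ${\cal C}(\Omega)$ has fitting factor $O(\sqrt{\ln n/\Omega})$.
\end{theorem}

The proof is in Appendix~\ref{app:opt}.
For $\alpha<1/2$, part (a) says that the least SNR for $50\%$ detection is asymptotically $(2z_\alpha)^{1/2}N^{1/4}$.
No track search, template bank or learned classifier can improve on either the exponent or the constant.
By part (b), a signal at this SNR can leave a vanishing SNR in every template of any bank with $\ln n=o(\sqrt\Omega)$.

The unweighted statistic of Eq.~\ref{eq:stat} is nearly optimal.
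With $\Lambda=\sqrt5\,\Omega$, the calculation in Appendix~\ref{app:opt} gives Eq.~\ref{eq:N} with $J^{-3/2}$ replaced by $Y$.
For our noise curve, H\"older's inequality gives $J^{3/2}\leq\int p^2dy<0.94$.
The optimal range therefore exceeds that of Eq.~\ref{eq:stat} by a factor of at most $(0.94Y)^{1/4}<1.07$ in this limit.

\section{Conclusions}\label{sec:conc}

Summing filter power over chirp mass gives a search whose sensitivity is guaranteed by one integral of the track error.
It nearly doubles the all-sky BNS range of seedless clustering, and it keeps a useful range under errors of arbitrary shape.
For large errors, a reweighted version is optimal among all searches.
Ref.~\cite{ctc} estimated that $8\%$ of matched-filter BNS events could be confirmed by seedless clustering.
The same estimate now gives $(365/450)^3\approx53\%$.

These results have limits.
An accurate matched filter remains more sensitive to the signals that its bank contains, and the present search is meant to run beside one.
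Theorem~\ref{thm:opt} is asymptotic and does not include the trials factor of the scan.
Table~\ref{tab:systems} compares bounds for stationary-phase waveforms with published Monte Carlo results for time-domain waveforms.
Its eccentric rows keep only the dominant harmonic, at leading order in eccentricity.
We have not measured the running time, and we do not claim that it is below that of~\cite{ctc}.
Finally, the thresholds assume Gaussian noise.
Real data will require vetoes and time slides, for which the cross-power form is the natural starting point.

\appendix

\section{Track errors of the benchmark systems}\label{app:pn}

{\em Circular orbits.}
We use the restricted TaylorF2 waveform, with nonspinning terms through 3.5PN~\cite{buonanno} and aligned-spin terms through 2.5PN~\cite{arun}.
Let $\eta$ be the symmetric mass ratio, $v_0=(\pi M_\text{total}f_0)^{1/3}$ and $v=v_0x$.
Then $r=1$ and $\tau/\tau_N=1+\sum_{j=2}^7C_jv^j$, where
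\begin{align*}
C_2&=2.948+3.667\eta,\qquad C_3=\tfrac85(\beta_s-4\pi),\\
C_4&=6.021+10.772\eta+8.569\eta^2-2\sigma_s,\\
C_5&=-96.35+13.61\eta+\tfrac35\gamma_s,\\
C_6&=30.46+661.7\eta-8.80\eta^2+19.73\eta^3\\
&\qquad+32.61\ln(16v^2),\\
C_7&=-381.4-314.6\eta+123.1\eta^2 .
\end{align*}
The spin coefficients $(\beta_s,\sigma_s,\gamma_s)$ are $(5.45,2.12,178)$ for NSBH 2, $(3.72,1.14,117)$ for BBH 2 and 5, and $(7.44,4.51,234)$ for BBH 3 and 6.

We evaluate the logarithm in $C_6$ at $\ln x=1/2$.
The remainder is $65.22\,v_0^6x^6(\ln x-\tfrac12)$, and $\|x^6(\ln x-\tfrac12)\|<1.21$.
It adds at most $1.85\,v_0/\eta<1.4$ to $\Omega$.
The rest of $\tau/\tau_N-1$ is a sum $\sum_ja_jx^j$ with $a_j=C_jv_0^j$.

In the norm of Eq.~\ref{eq:norm}, project $x^j$ orthogonally to $1$ and $x^8$.
Let $A_j$ be the component of the result along the projected $x^3$, and let $B_j$ be the norm of what remains.
Gram--Schmidt orthogonalization of powers gives
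\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$j$ & $A_j$ & $B_j$\\\hline\hline
2 & 0.3304 & 0.0224\\
3 & 0.5594 & 0\\
4 & 0.8235 & 0.0551\\
5 & 1.085 & 0.144\\
6 & 1.242 & 0.245\\
7 & 1.054 & 0.273\\
$-19/3$ & $-0.400$ & 0.245\\\hline
\end{tabular}
\end{center}
Equations~\ref{eq:Omega}, \ref{eq:delay} and \ref{eq:norm} then imply
\begin{equation}\label{eq:Ombound}
\Omega\leq\kappa_N\Big[\Big(\sum_ja_jA_j\Big)^2+\Big(\sum_j|a_j|B_j\Big)^2\Big]^{1/2}+1.4 .
\end{equation}
The four mass pairs have $\kappa_N=3324$, 1803, 933 and 398.
For the BNS,
\begin{equation*}
10^3(a_2,\dots,a_7)=(58.52,-37.46,2.12,-2.62,0.63,-0.19).
\end{equation*}
The two sums are $-2.1\times10^{-3}$ and $2.0\times10^{-3}$, so $\Omega<12$.
The other rows follow in the same way.
In every row the fitted $\kappa$ is within $20\%$ of $\kappa_N$, and so lies in the searched interval.

{\em Eccentric orbits.}
We add the leading eccentric corrections to the second harmonic~\cite{yunes}.
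With $e^2=\epsilon^2x^{-19/3}$, they are
\begin{equation}
a_{-19/3}=-\tfrac{157}{43}\epsilon^2,\qquad r=1-\tfrac{277}{48}\epsilon^2y^{19/15}.
\end{equation}
Since $y^{16/15}/(1+y^{12/5})\leq\min(y^{16/15},0.504)$, we have $\av{y^{19/15}}\leq0.52$.
Hence $R\geq1-6.01\epsilon^2$.
Also $|r'|<0.4$ for $\epsilon\leq0.22$.

Ref.~\cite{ctc} does not state the frequency at which its eccentricities are defined, but its waveform durations determine it.
With Peters' equations~\cite{peters}, initial eccentricities $e=0.2$, 0.4 and 0.6 require second-harmonic starting frequencies $f_\text{in}$ of at most about 21, 14 and 7.7 Hz.
Matching to the late inspiral gives
\begin{equation*}
\epsilon=e\left[\frac{(1+121e^2/304)^{870/2299}}{1-e^2}\right]^{19/12}\left(\frac{f_\text{in}}{f_0}\right)^{19/18},
\end{equation*}
which we round up to 0.11, 0.17 and 0.22.
Equations~\ref{eq:Ombound} and \ref{eq:main} give the eccentric rows of Table~\ref{tab:systems}.

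The other harmonics can only raise $\mu$ on average over the orbital phase, because $\mu$ is a nonnegative quadratic form and the cross terms average to zero.
We have not bounded their interference at a fixed orbital phase.

\section{Proof of Theorem~\ref{thm:opt}}\label{app:opt}

Remove the reference phase and call the remaining phase $\theta$.
Change variable by $du=p^{1/3}dy$, with $0\leq u\leq U$, and rescale the data to keep the noise white.
Put $P=p^{2/3}$ and $V^2=\Omega^2/J$, so that $J=\int P^2du$.
The class becomes
\begin{equation}
h=\frac{\rho}{\sqrt2}\sqrt P\,e^{i\theta},\qquad\int P^2\theta_u^2\,du\leq JV^2 .
\end{equation}
With $B_*=6\pi/(5\sqrt5)$, the relation between $\rho$ and $d$ is
\begin{equation}\label{eq:d}
d^2=\rho^4JB_*/(4V).
\end{equation}

{\em The optimal test.}
Apply the weights $w_k$ to the cosine coefficients in $u$ of $\sqrt P\,z$, with $K=\lceil\sqrt5VU/\pi\rceil$.
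This is the quadratic form of the operator $Q=\sqrt P\,W\sqrt P$, where $W$ has eigenvalues $w_k$.
Equation~\ref{eq:response} gives, uniformly over the class,
\begin{equation}
\mu\geq\tfrac12\rho^2J\left(\tfrac45-o(1)\right).
\end{equation}
The variance in noise is
\begin{align}
\sigma_0^2=\text{tr}\,Q^2&\leq\text{tr}\,W^2P^2=\sum_kw_k^2\int P^2e_k^2\,du\nonumber\\
&=\frac{8\sqrt5}{15\pi}VJ\,(1+o(1)).
\end{align}
Therefore $\mu/\sigma_0\geq d-o(1)$.

The eigenvalues of $Q$ are bounded, and $\sigma_0^2\geq(\min P)^2\sum_kw_k^2$ is of order $V$.
Let $T$ be the statistic minus its noise mean, divided by $\sigma_0$.
By Lyapunov's theorem, $T$ tends in noise to a standard normal variable ${\cal N}$.
A signal adds $\mu/\sigma_0$ and a cross term of variance $O(\rho^2/V)=o(1)$.
Thresholding $T$ therefore gives power at least $\Phi(d-z_\alpha)-o(1)$.

{\em A least favorable phase.}
Fix a small $\varepsilon>0$ and a large $\ell$.
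Divide $[0,U]$ into blocks of length $\ell/V$, the last possibly shorter.
Take $\theta(0)$ uniform on the circle, and set $\theta_u=V(\xi_j+\upsilon_j)$ on block $j$.
All of these variables are independent.
The $\upsilon_j$ are uniform on $[-\pi/\ell,\pi/\ell]$, and $\xi_j/(1-\varepsilon)$ has the unit-variance density $(3/4\sqrt5)(1-\xi^2/5)_+$.

For large $\ell$ we have $E(\xi_j+\upsilon_j)^2<1$.
By the law of large numbers, the signal lies in ${\cal C}(\Omega)$ with probability tending to one.
Each $\ell\upsilon_j$ is uniform on a full circle, so the phases at the block boundaries are independent, uniform, and independent of the $\xi_j$.
The signal on a block is determined by its $\xi_j$ and its two boundary phases.
The blocks are thus 1-dependent.

Let $L$ be the likelihood ratio averaged over this prior.
Let $E_0$ and $E_1$ denote expectations in noise and under the prior.
For two independent phases $\theta$ and $\tilde\theta$,
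\begin{equation}
E_0L^2=Ee^X,\qquad X=\rho^2\,\text{Re}\int Pe^{i(\theta-\tilde\theta)}du .
\end{equation}
Let $\chi$ be the characteristic function of $\xi_j+\upsilon_j$.
Then $\chi(\ell)=0$, and Parseval's identity gives $\int|\chi|^2\leq B\equiv B_*/(1-\varepsilon)$.

The correlation $\Gamma(u,\tilde u)=Ee^{i[\theta(u)-\theta(\tilde u)]}$ equals $\chi(V(u-\tilde u))$ within a block.
It is a product of two such factors in adjacent blocks, and it vanishes otherwise.
The integral of $|\Gamma|^2$ is at most $\ell B/V^2$ for each block and $B^2/(2V^2)$ for each boundary.
Hence
\begin{align}
\tfrac12\text{Var}\,X&=\frac{\rho^4}{4}\iint P(u)P(\tilde u)|\Gamma|^2\,du\,d\tilde u\nonumber\\
&\leq\frac{\rho^4J}{4V}\Big(B+\frac{B^2}{2\ell}\Big)(1+o(1)).
\end{align}
By Eq.~\ref{eq:d}, this bound tends to $d^2+\varepsilon_1$, where $\varepsilon_1\to0$ as $\varepsilon\to0$ and $\ell\to\infty$.

The variable $X$ is a sum of $O(V)$ centered, 1-dependent terms, each of size $O(V^{-1/2})$.
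It is asymptotically normal along any subsequence on which its variance converges~\cite{orey}.
Hoeffding's inequality, applied separately to the even and odd blocks, bounds $Ee^{2X}$ uniformly.
Thus $e^X$ is uniformly integrable and
\begin{equation}\label{eq:second}
\limsup E_0L^2\leq e^{d^2+\varepsilon_1}.
\end{equation}

{\em No test does better.}
Let $H(a)=\min(e^{da-d^2/2},m)$, which is bounded, continuous and nondecreasing.
We showed above that $T$ is shifted by at least $d-o(1)$ on the class, so $\liminf E_1H(T)\geq EH({\cal N}+d)$.
With Eq.~\ref{eq:second},
\begin{multline}
\limsup E_0\big[L-H(T)\big]^2\\
\leq e^{d^2+\varepsilon_1}-2EH({\cal N}+d)+EH({\cal N})^2 .
\end{multline}
Both expectations on the right tend to $e^{d^2}$ as $m\to\infty$.
The right-hand side can therefore be made smaller than any given $\varepsilon_2^2$.

Any test $0\leq\varphi\leq1$ with $E_0\varphi\leq\alpha$ then satisfies
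\begin{equation}
E_1\varphi=E_0\varphi L\leq E_0\varphi H(T)+\varepsilon_2+o(1).
\end{equation}
The first term on the right is largest when $\varphi$ rejects for large $T$.
Its limit is then $E[H({\cal N});{\cal N}>z_\alpha]\leq\Phi(d-z_\alpha)$.
The worst-case power on the class is at most $E_1\varphi+o(1)$.
Letting $\varepsilon_2\to0$ proves (a).

{\em Template banks.}
For a normalized template $q$, the overlap $\int\bar q\sqrt Pe^{i\theta}du$ is a sum of centered, 1-dependent block terms.
By Cauchy--Schwarz, their squared bounds add to at most $\ell\max P/V$.
Apply Hoeffding's inequality to the real and imaginary parts of the even and odd sums.
The overlap exceeds $a$ in modulus with probability at most
\begin{equation}
8\exp\left[-a^2V/(16\,\ell\max P)\right].
\end{equation}
For a suitable $a=O(\sqrt{\ln n/V})$, the sum of these probabilities over the bank is below $1/2$.
The prior lies in ${\cal C}(\Omega)$ with probability tending to one, which proves (b). \hfill$\square$

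\end{document}
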